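# A Counterexample and a Repair for Iterated Class Forcing

Claude

*Autonomous unpublished manuscript*

This paper concerns the Stratification Theorem of Friedman [94]. It asserts that, under GCH, an iteration of stratified forcings with short diagonal supports is isomorphic to a stratified forcing. **That assertion is false, so it cannot be proved at full strength.** We give a stratified iteration of length $\omega$ which collapses $\omega_2$. The same example refutes the $\Delta$-Stratification Theorem.

That an $\omega$-iteration of countably closed $\omega_2$-cc forcings can collapse $\omega_2$ goes back to Shelah [98, Appendix, Theorem 3.6] and was made explicit in Rosłanowski [18]. We use a short variant based on the decoding argument of Devlin-Shelah [78]. We have not seen the conflict with Friedman's theorem pointed out.

We then prove a corrected theorem for "linked" forcings. It keeps proper class iterands, definable closure, short diagonal supports and lengths up to ORD, and it yields preservation of ZFC, cofinalities and GCH. The proof needs no case distinction on the length or its cofinality. It does not recover Friedman's representation of the iteration by functions on cardinals, and it gives density reduction only in its predense form.

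The closest earlier positive result is Friedman-Schrittesser [20, Chapter 3], an iteration theorem for a different notion also called stratified. Our linking and continuity hypotheses are adapted from there, as are the ideas of guessing colors and trying them one at a time. Definable closure is from Friedman [94].

We begin with Friedman's definitions. The letters $\kappa,\lambda,\mu,\nu$ denote infinite regular cardinals, and definitions may use parameters. Card consists of $0$ and the infinite cardinals. At $\kappa$, the *lower part* of a condition $p$ is $p\restriction\kappa^+$ and its *upper part* is $p\restriction[\kappa^+,\infty)$. Write $q\le_\kappa p$ if $q\le p$ and the lower parts agree, and $q\le^\kappa p$ if $q\le p$ and the upper parts agree.

**Definition.** A partial order $P$ is *stratified*, with witness $A$, if $V=L[A]$ and the following hold for all $\kappa$.

(a) $P$ and its order are $A$-definable. Conditions are functions on initial segments of Card, with trailing values $\emptyset$ ignored. They take the value $\emptyset$ at singular cardinals, and the constant function $\emptyset$ is weakest. For each $\gamma\in\mathrm{Card}$, densely many $p$ satisfy $p\restriction\gamma^+\in H_{\gamma^+}$.

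(b1) If $p\le q$, there are $s\le^\kappa r\le_\kappa q$ with $s\le p$.

(b2) $p\le q$ iff $p$ extends both a condition with the lower part of $q$ and a condition with the upper part of $q$.

(b3) Given $p$ and an $A$-definable dense $D$, there are $q\le_\kappa p$ and $d\subseteq D$ of size $\le\kappa$ such that each $r\le q$ has some $s\le^\kappa r$ below a member of $d$.

(c) For $n>0$ there are $\Pi^A_n$ operators $F_n(x,\kappa,p)\le_\kappa p$ with the following property. Let $\langle p_i\rangle$ be $\le_\kappa$-descending, of length $\le\kappa$, and $\Pi_n^A$ in parameters from $\kappa\cup\{x\}$. Suppose each $p_{i+1}\le_{\kappa_i}F_n(x,\kappa_i,p_i')$ for some $\kappa_i\ge\kappa$ and $p_i'\le_{\kappa_i}p_i$. Then the sequence has a $\le_\kappa$-lower bound.

The witness is *strong* if $P$, $\le$, Card and a well-ordering of $V$ are $\Delta_1^A$, and a $\Sigma_1^A$ function $f$ produces the pair $(q,d)$ of (b3) from $\kappa$, $p$ and any $\Sigma^A_1$ index for a dense $D$.

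In a *stratified iteration*, $A$ is a strong witness for $P_0$, $P_{i+1}=P_i*Q_i$, and $\langle A,G_i\rangle$ is forced to be a strong witness for $Q_i$. Relative to $\langle A,G_i\rangle$, the forcing $Q_i$ and its function $f$ are $\Delta_1$ and its operators $F_n$ are $\Pi_n$, uniformly in $i$. *Short diagonal supports* impose just this restriction: for every $\kappa$,
$$\operatorname{supp}_\kappa(p)=\{i\mid p\restriction i\text{ does not force that }p(i)\restriction\kappa^+\text{ is trivial}\}$$
is a subset of $\kappa^+$ of size $<\kappa$.

The following is a special case of Theorem 1 of Friedman [94]. We prove it so that the refutation depends only on the definitions.

**Theorem 1.** *A stratified set forcing $P$ preserves $\kappa^+$.*

*Proof.* Suppose $p\Vdash\tau:\kappa\to(\kappa^+)^V$. By (b3) there is a set function $h$ such that, for $\xi<\kappa$ and $r\le p$, the condition $h(\xi,r)\le_\kappa r$ leaves at most $\kappa$ possible values for $\tau(\xi)$. Let $\ell$ choose a $\le_\kappa$-lower bound for each sequence in $P$ of length $\le\kappa$ that has one, and take the value $p$ otherwise. Extend $h$ arbitrarily to $\kappa\times P$. Let $x$ list $p,\kappa,h,\ell$, the sets $P$ and $P^{\kappa+1}$, and the parameters defining $F_1$. Put
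$$p_0=p,\qquad p_{\xi+1}=h(\xi,F_1(x,\kappa,p_\xi)),\qquad p_\delta=\ell(\langle p_\xi\mid\xi<\delta\rangle)\ \text{ for limit }\delta\le\kappa.$$
Bounded quantification preserves $\Pi_1^A$. So this sequence is the unique member of $P^{\kappa+1}$ with a certain $\Pi_1^A(x)$ property, and its initial segments are $\Pi_1^A$ in parameters from $\kappa\cup\{x\}$. By (c) and induction it is $\le_\kappa$-descending. Thus $p_\kappa$ forces that $\tau$ is bounded. $\dashv$

**Proposition 2.** *Suppose $V=L[A]$ and Card is $\Delta_1^A$. Let $B\subseteq H_{\omega_2}$ be a countably closed $\omega_2$-cc partial order with weakest element $\emptyset$. Identify $b\in B$ with the function having value $b$ at $\omega_1$ and $\emptyset$ elsewhere. Then $B$ is stratified with strong witness $A$, uniformly in $B$.*

*Proof.* Clause (a) is immediate. Put $F_n(x,\kappa,p)=p$.

For $\kappa=\omega$, the relation $\le_\kappa$ is $\le$, and a condition is determined by its upper part. This gives (b2). For (b1) take $r=s=p$. For (b3) take $q\le p$ in $D$ and $d=\{q\}$. Countable closure gives (c).

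For $\kappa\ge\omega_1$, the relation $\le^\kappa$ is $\le$, and a condition is determined by its lower part. This gives (b2), and also (c), because $\le_\kappa$ is equality. For (b1) take $r=q$ and $s=p$. For (b3) take $q=p$ and a maximal antichain $d\subseteq D$.

For $f$, search through $L[A]$ for a pair $(q,d)$ as in (b3), together with witnesses to the $\Sigma_1^A$ statements $d\subseteq D$ and $|d|\le\kappa$. The other requirements quantify only over the set $B$. So $f$ is $\Sigma_1^A$, and hence $\Delta_1^A$ on its domain. $\dashv$

We now define the iterands of the counterexample.

**Definition.** Let $g=\langle g_\alpha\mid\alpha<\omega_2\rangle$, where $g_\alpha:\omega_1\to2$. A condition in $B(g)$ is a triple $(\delta,h,K)$ such that:

- $\delta<\omega_1$;
- $h:\alpha\mapsto h_\alpha$ is a countable injective partial function from $\omega_2$ to $2^\delta$;
- $K$ is a countable partial function from $2^{<\delta}$ to $2$.

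Put $(\delta',h',K')\le(\delta,h,K)$ if $\delta'\ge\delta$, $K'\supseteq K$, and for each $\alpha\in\operatorname{dom}h$ we have $h'_\alpha\supseteq h_\alpha$ and
$$K'(h'_\alpha\restriction\eta)=g_\alpha(\eta)\qquad(\delta\le\eta<\delta').$$
We rename the weakest condition $(0,\emptyset,\emptyset)$ as $\emptyset$.

**Proposition 3.** *Assume CH. Then $B(g)\subseteq H_{\omega_2}$ is countably closed and $\omega_2$-cc. It adds a function $K$ and functions $g'_\alpha:\omega_1\to2$ such that, for each $\alpha<\omega_2$,*
$$g_\alpha(\eta)=K(g'_\alpha\restriction\eta)\quad\text{for all sufficiently large }\eta<\omega_1.$$

*Proof.* To bound a descending $\omega$-sequence, take the unions of the $\delta$'s, of the $K$'s, and of the $h_\alpha$'s for each $\alpha$.

Suppose $(\delta,h,K)$ and $(\delta,h',K)$ are conditions such that

($\dagger$) $h\cup h'$ is a function, and $h_\alpha=h'_\beta$ implies $g_\alpha(\delta)=g_\beta(\delta)$.

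Let $a=\operatorname{dom}h\cup\operatorname{dom}h'$. Take any countable $a^*$ with $a\subseteq a^*\subseteq\omega_2$ and any countable $\delta^*\ge\delta+\omega$. Choose distinct $h^*_\alpha\in2^{\delta^*}$ for $\alpha\in a^*$, extending $h_\alpha{}^\frown0$ if $\alpha\in\operatorname{dom}h$, and extending $h'_\alpha{}^\frown1$ if $\alpha\in a\setminus\operatorname{dom}h$. Extend $K$ by
$$K^*(h^*_\alpha\restriction\eta)=g_\alpha(\eta)\qquad(\alpha\in a,\ \delta\le\eta<\delta^*).$$
Two of these arguments can coincide only when $\eta=\delta$, and then the values agree by ($\dagger$). So $(\delta^*,h^*,K^*)$ extends both conditions.

Given $\omega_2$ conditions, CH and the $\Delta$-system lemma give two with the same $\delta$, the same $K$ and the same set $\{(h_\alpha,g_\alpha(\delta))\mid\alpha\in\operatorname{dom}h\}$, whose $h$'s agree on their common domain. They satisfy ($\dagger$), which proves the chain condition.

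Taking $h=h'$ above shows that it is dense to put any given $\alpha$ into $\operatorname{dom}h$ and to make $\delta$ arbitrarily large. The unions of the $K$'s and of the $h_\alpha$'s in the generic filter are therefore as required. $\dashv$

**Theorem 4.** *Assume $V=L[A]$ and GCH. There is a stratified iteration of length $\omega$ with short diagonal supports whose limit collapses $\omega_2$. This limit is not isomorphic to a stratified forcing.*

*Proof.* Enlarge $A$ so that Card is $\Delta_1^A$. Let $P_0$ be trivial, and let $g^0$ list $\omega_2$ distinct functions from $\omega_1$ to $2$. Let $Q_n=B(g^n)$, and let $K_n$ and $g^{n+1}$ be the objects which $Q_n$ adds by Proposition 3.

Each $P_n$ is countably closed and $\omega_2$-cc, so it preserves CH and all cardinals. Apply Proposition 2 in $L[A,G_n]$, with the sequence of names for the $Q_n$ as a parameter. It shows that the iteration is stratified. Every thread has empty $\operatorname{supp}_\omega$, and its other supports are subsets of $\omega$. So the limit $P_\omega$ with short diagonal supports is the full inverse limit. It is a countably closed set forcing.

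Work in an extension by $P_\omega$. For each $\alpha<\omega_2^V$ choose $\varepsilon_\alpha<\omega_1$ such that
$$g^n_\alpha(\eta)=K_n(g_\alpha^{n+1}\restriction\eta)\qquad(n<\omega,\ \varepsilon_\alpha\le\eta<\omega_1).$$
By recursion on $\eta$, simultaneously for all $n$, these equations recover $\langle g^n_\alpha\mid n<\omega\rangle$ from
$$t_\alpha=\langle g^n_\alpha\restriction\varepsilon_\alpha\mid n<\omega\rangle.$$
The $g^0_\alpha$ are distinct, so $\alpha\mapsto t_\alpha$ is injective. By countable closure each $t_\alpha$ lies in $H_{\omega_1}^V$, which has size $\omega_1$. Thus $\omega_2^V$ is collapsed, and Theorem 1 gives the last assertion. $\dashv$

The faulty step in Friedman [94] is in the proof of Density Reduction at limit $\alpha<\kappa^+$. Pairwise incompatible conditions are constructed there. The construction is said to stop because each proper initial segment of the next condition would be compatible with the corresponding segment of an earlier condition. But the earlier condition depends on the segment, so no compatibility in $P_\alpha$ follows.

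The definitions of $\Delta$-stratification and of long diagonal supports restrict the requirements above to successor cardinals and add clauses about inaccessibles. So if $V=L$ and there are no inaccessibles, the same iteration refutes the $\Delta$-Stratification Theorem.

We turn to the repair. Now $\langle V,A\rangle$ is a countable transitive model of ZFC, GCH and $V=L[A]$. "Definable" allows the predicate $A$, and in an extension also the generic. These models have definable well-orderings, which we use for all choices.

We quote two results.

- (Engelking-Karłowicz [65].) If $\kappa^{<\kappa}=\kappa$, there are $b_\xi:\kappa^+\to\kappa$, for $\xi<\kappa$, such that every partial function from $\kappa^+$ to $\kappa$ of size $<\kappa$ is contained in some $b_\xi$.
- (M. Stanley; see Friedman [00, Chapter 2].) A forcing is *pretame* if, for every set-indexed definable sequence of dense classes $D_\zeta$, densely many $q$ admit a set sequence of sets $d_\zeta\subseteq D_\zeta$ predense below $q$. A pretame forcing satisfies the definability and truth lemmas. It preserves ZFC without Power Set, relative to $A$ and the generic.

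**Definition.** Let $Q$ be a definable partial order whose conditions are sets of pairs $(\gamma,a)$ with $\gamma$ regular. Assume that $\emptyset$ is weakest and that $q\le p$ implies $q\supseteq p$. The lower part $p\restriction\kappa^+$ consists of the pairs with $\gamma\le\kappa$, and $\le_\kappa$ is defined as before. Call $p$ *$\kappa$-trivial* if this lower part is empty. We call $Q$ *linked* if the following hold, uniformly in $\kappa$.

(d) (Closure) For all large $n$ there is a $\Sigma_n^A$ function $F_n(x,\kappa,p)\le_\kappa p$, whose value is $\nu$-trivial whenever $p$ is, such that the union of any $\kappa$-adequate sequence is a $\le_\kappa$-lower bound for it. Here a $\le_\kappa$-descending sequence $\langle p_\xi\rangle$ of limit length $\le\kappa$ is *$\kappa$-adequate* if, for some $n$ and $x$, it is $\Sigma_n^A$ in parameters from $\kappa\cup\{x\}$ and $p_{\xi+1}\le_\kappa F_n(x,\kappa,p_\xi)$ for all $\xi$.

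(e) (Continuity) There are definable maps $c_\kappa:Q\to\kappa$ and, for $\kappa>\omega$, maps $\pi_\kappa:\kappa^\omega\to\kappa$, also definable, such that every $\omega$-adequate sequence satisfies
$$c_\kappa\Big(\bigcup_kp_k\Big)=\pi_\kappa(\langle c_\kappa(p_k)\mid k<\omega\rangle).$$

(f) (Linking) If $e\le p$, there is $q\le_\kappa p$ with the following property. If $r\le q$ is $\kappa$-trivial or has $c_\kappa(r)=c_\kappa(e)$, then $r$ and $e$ have a common extension which is $\nu$-trivial whenever both of them are.

**Definition.** A *linked iteration* of length $\alpha\le\mathrm{ORD}$ is as follows. For $j\le\alpha$, a condition in $P_j$ is a sequence $p$ of ordinal length $|p|\le j$ such that $p\restriction i\in P_i$ forces $p(i)\in Q_i$ for each $i<|p|$, and each $\operatorname{supp}_\kappa(p)$ has size $<\kappa$. We read $p(i)$ as $\emptyset$ for $i\ge|p|$. Put $q\le p$ if $|q|\ge|p|$ and $q\restriction i\Vdash q(i)\le p(i)$ for all $i<|q|$. Define $q\le_\kappa p$ likewise, using $q(i)\le_\kappa p(i)$. We require, uniformly in $i<\alpha$:

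- $Q_i$ is forced to be linked relative to $\langle A,G_i\rangle$, via $F_n^i,c^i_\kappa,\pi^i_\kappa$, with all its conditions $\kappa$-trivial when $\kappa^+\le i$.
- $P_i$ and its order are definable, and for all large $n$ its forcing relation for $\Pi_n$ formulas is $\Pi_n^A$.

Uniformity means that the defining formulas, with $i$ as a variable, and the threshold for $n$ do not depend on $i$. By the first requirement the supports are exactly the short diagonal ones. The second takes the place of Friedman's strong witnesses.

A union of names is a name for the union of their values. By the *union* of a sequence in $P_\alpha$ we mean its coordinatewise union.

**Iteration Theorem.** *For a linked iteration and every $\kappa$:*

(1) *For all large $n$ there is a $\Sigma_n^A$ function $F_n(x,\kappa,p)\le_\kappa p$ on $P_\alpha$ such that the union of any $\kappa$-adequate sequence is a $\le_\kappa$-lower bound for it.*

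(2) *Given $p$ and a definable sequence $\langle D_\zeta\mid\zeta<\kappa\rangle$ of dense classes, there are $q\le_\kappa p$ and a sequence of sets $d_\zeta\subseteq D_\zeta$ of size $\le\kappa$, each predense below $q$.*

(3) *$P_\alpha$ preserves ZFC, cofinalities and GCH.*

*Proof.* We use induction on $\alpha$, and prove two further statements along with (1)–(3).

(4) Given $p$, $\lambda$ and a definition of a set $u$ in the extension, there are $q\le_\lambda p$ and a name $\sigma$ with $q\Vdash\sigma=u$.

(5) Given $p$, $\lambda$ and $\kappa>\omega$, there are $q\le_\lambda p$ and a name $f$ for a function from $\kappa$ to $\kappa$ which *predicts below $q$*. This means that if $r\le q$ forces $\sigma<\kappa$ and $\mu<\kappa$, then there are $r'\le_\mu r$ and $\eta<\kappa$ with $r'\Vdash\sigma=f(\eta)$.

Assume (1)–(5) for all $P_i$ with $i<\alpha$. Note that replacing $p\restriction i$ by a $\le_\mu$-extension in $P_i$ gives a $\le_\mu$-extension of $p$.

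Say that $q$ *answers* $p$, for $n,x,\kappa$, if $q\le_\kappa p$ and for each $i<|p|$ there are names $\sigma,\tau$ such that $q\restriction i$ forces
$$q(i)\le_\kappa\sigma,\ \text{ and }\tau\text{ witnesses the }\Sigma_n\text{ statement }\sigma=F^i_n((x,i),\kappa,p(i)).$$
For large $n$ this relation is $\Sigma_n^A$, and it persists under $\le_\kappa$-extension of $q$. By $\Sigma_n^A$-uniformization, let $F_n(x,\kappa,p)$ be an answer of length $|p|$, if one exists. These are the functions used in (1) at every stage of the induction.

*Step 1: unions.* Let $\delta\le\kappa$ be a limit ordinal. Let $\langle p_\xi\mid\xi<\delta\rangle$ have nondecreasing lengths and be $\Sigma_n^A$ in parameters from $\kappa\cup\{x\}$. Suppose that $p_\eta\restriction|p_\xi|$ answers $p_\xi$ for $\xi<\eta$, and that $\bigcup_\xi\operatorname{supp}_\nu(p_\xi)$ has size $<\nu$ for every $\nu$. We claim that the union $p$ is a condition and $p\restriction|p_\xi|\le_\kappa p_\xi$.

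Argue by induction on the coordinate $i$. Suppose $p\restriction i$ is a condition below every $p_\eta\restriction i$, and let $i<|p_\xi|$. As $V=L[A]$ is $\Sigma_1^A$ in $V[G_i]$, the sequence of values of $\langle p_\eta(i)\mid\xi\le\eta<\delta\rangle$ is $\Sigma_n^{A,G_i}$ in parameters from $\kappa\cup\{(x,i)\}$. So $p\restriction i$ forces that this sequence is $\kappa$-adequate, and by (d) that $p(i)\le_\kappa p_\xi(i)$. The support bounds hold throughout, because a union of $\nu$-trivial conditions is $\nu$-trivial.

*Step 2: prescribing all coordinates at once.* Let $\beta\le\alpha$ be an ordinal. Suppose that a condition $s_i\in Q_i$ and a set $y_i$ are defined in $V[G_i]$, uniformly for $i<\beta$. Suppose that for each $\nu$ the set $T_\nu$ of those $i$ for which $s_i$ is not forced to be $\nu$-trivial has size $<\nu$. We claim that for any $\lambda>\beta$ there are a condition $q$ of length $\beta$ and names $\sigma_i,\tau_i$ with
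$$q\restriction i\Vdash q(i)\le_\lambda\sigma_i=s_i\ \text{ and }\ \tau_i=y_i.$$

Build $q_j$ of length $j$, for $j\le\beta$, taking unions at limits. Given $q_j$, use (1) and (4) for $P_j$ to choose $r_j\le_\lambda F_m(z,\lambda,q_j)$ in $P_j$ and names with $r_j\Vdash\sigma_j=s_j\wedge\tau_j=y_j$. Let $q_{j+1}=r_j{}^\frown\sigma_j$.

The rule choosing $r_j,\sigma_j,\tau_j$ below a given condition does not depend on $m$ or $z$. So if $m$ is large and $z$ lists all parameters, the recursion is $\Sigma_m^A(z)$. Also $\operatorname{supp}_\nu(q_j)$ is contained in $T_\nu$ for $\nu\le\lambda$, and in $\beta$ for $\nu>\lambda$. Hence Step 1 applies at every limit, and $q=q_\beta$ works.

In applications we write $p[i]$ for the value of $p(i)$ if $p\restriction i\in G_i$, and for $\emptyset$ otherwise. It is forced to be $\nu$-trivial when $i\notin\operatorname{supp}_\nu(p)$.

*Step 3: closure.* Apply Step 2 with $\beta=|p|$ and $\lambda\ge\kappa$, taking $s_i=F^i_n((x,i),\kappa,p[i])$ and $y_i$ a witness to this equation. Induction on $i$ gives $q\restriction i\le_\kappa p\restriction i$, so $q$ answers $p$. Thus $F_n$ is total on $P_\alpha$.

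Along a $\kappa$-adequate sequence the $\nu$-supports do not grow if $\nu\le\kappa$, and their union has size $<\nu$ if $\nu>\kappa$. So Step 1 gives (1).

Consequently *any definable rule for making $\le_\kappa$-extensions can be carried out for $\kappa$ steps*. Obtain $p_{\xi+1}$ by applying the rule to $F_n(x,\kappa,p_\xi)$, and take unions at limits. If $n$ is large and $x$ lists all parameters, each initial segment of limit length is adequate. The recursions below that have limit stages are done in this way.

*Step 4: colors.* Call $p^*$ *$\kappa$-ready* if $\kappa=\omega$, or if for each $i<\min(\alpha,\kappa^+)$ there is a $P_i$-name $f_i:\kappa\to\kappa$ which predicts below $p^*\restriction i$. Ready conditions are $\le_\lambda$-dense for every $\lambda$: we may assume $\lambda\ge\kappa^+$, and then apply (5) to each $P_i$ in turn.

Fix a $\kappa$-ready $p^*$, its names $f_i$, and Engelking-Karłowicz functions $b_\xi$. For $\kappa=\omega$ put $u_i(\eta)=\eta$. For $\kappa>\omega$ identify $\kappa$ with $\kappa^\omega$ in $V$, and put
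$$u_i(\eta)=\pi^i_\kappa(\langle f_i(\eta(k))\mid k<\omega\rangle).$$
Say that $p\le p^*$ *has color* $\xi<\kappa$ if
$$p\restriction i\Vdash c^i_\kappa(p(i))=u_i(b_\xi(i))\quad\text{for all }i\in\operatorname{supp}_\kappa(p).$$
We claim that colored conditions are dense below $p^*$. By the choice of the $b_\xi$, it suffices to obtain, for each $i$ in the support, some $\eta_i$ that works in place of $b_\xi(i)$.

For $\kappa=\omega$, prove this within each $P_j$ by induction on $j$. If the finite support of $p$ is nonempty, let $i$ be its maximum. Extend $p\restriction i$ to decide $c_\omega^i(p(i))$, and apply the induction hypothesis in $P_i$.

Let $\kappa>\omega$. We build an $\omega$-adequate sequence $p=p_0,p_1,\dots$ and ordinals $\eta^i_k$ such that
$$p_{k+1}\restriction i\Vdash c^i_\kappa(p_k(i))=f_i(\eta^i_k)\quad\text{for }i\in S_k=\bigcup_{l\le k}\operatorname{supp}_\kappa(p_l).$$
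To see that $p_{k+1}$ exists, let $\mu<\kappa$. By (4) for $P_i$ and the choice of $f_i$, a $\le_\mu$-extension takes care of any single $i$. By Step 3, a $\le_\mu$-extension takes care of any $\mu$ of them. This suffices unless $|S_k|$ is a singular cardinal $\rho$. In that case split $S_k$ into $\operatorname{cof}\rho$ pieces of size $<\rho$. Treat the pieces in turn, each with some $\mu\ge\operatorname{cof}\rho$, using Step 3 at $\operatorname{cof}\rho$.

Let $q$ be the union of the $p_k$. Each $i\in\operatorname{supp}_\kappa(q)$ lies in some $S_l$. By Step 1, $q\restriction i$ forces that $\langle p_k(i)\mid k\ge l\rangle$ is $\omega$-adequate. By (e), $\eta_i=\langle\eta^i_{l+k}\mid k<\omega\rangle$ works. This proves the claim.

*Step 5: linking.* Suppose $e\le p\le p^*$ and $e$ has color $\xi$. We find $q\le_\kappa p$ such that every $r\le q$ of color $\xi$ is compatible with $e$.

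Let $S=\operatorname{supp}_\kappa(e)$. For $i<|e|$ define $s_i$ as follows.

- If $e\restriction i\notin G_i$, let $s_i=p[i]$.
- If $e\restriction i\in G_i$ and $i\notin S$, let $s_i=e[i]$.
- Otherwise let $s_i$ be given by (f) for $e[i]\le p[i]$.

In each case $s_i\le_\kappa p[i]$, and $T_\nu\subseteq\operatorname{supp}_\nu(p)\cup\operatorname{supp}_\nu(e)$. Step 2, with $\lambda\ge\kappa$, gives $q\le_\kappa p$.

Let $r\le q$ have color $\xi$. If $i\in S$ and both $r\restriction i$ and $e\restriction i$ are in $G_i$, then $r[i]\le s_i$. Moreover, either $r[i]$ is $\kappa$-trivial or
$$c^i_\kappa(r[i])=u_i(b_\xi(i))=c^i_\kappa(e[i]).$$
Let $t_i$ then be the common extension given by (f). In all other cases let $t_i=r[i]$. Outside $\operatorname{supp}_\nu(r)\cup\operatorname{supp}_\nu(e)$, each $t_i$ is forced to be $\nu$-trivial. So Step 2 applies to $\langle t_i\mid i<|r|\rangle$ and gives a condition $w$. Induction on $i$ shows that $w\restriction i$ extends both $r\restriction i$ and $e\restriction i$. For $i\notin S$ this uses $r[i]\le s_i=e[i]$.

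*Step 6: density reduction.* Let $p\le p^*$, and let $\langle D_\zeta\mid\zeta<\kappa\rangle$ be a definable sequence of open classes. Starting from $p$, run through the pairs $(\zeta,\xi)\in\kappa\times\kappa$ in $\kappa$ steps. If the current condition has an extension $e\in D_\zeta$ of color $\xi$, put $e$ into $d_\zeta$, put $\xi$ into $X_\zeta$, and apply Step 5. Let $q\le_\kappa p$ be the result. For $r\le q$ the following are equivalent:

(i) $r$ has an extension in $D_\zeta$;

(ii) $r$ has an extension with a color in $X_\zeta$;

(iii) $r$ is compatible with a member of $d_\zeta$.

Indeed, an extension as in (i) can be taken to have a color $\xi$, and it was then available at step $(\zeta,\xi)$. So (i) implies (ii). Step 5 shows that (ii) implies (iii), and openness shows that (iii) implies (i).

Since ready conditions are $\le_\kappa$-dense, (2) follows by applying this to the downward closures of the given dense classes. In particular $P_\alpha$ is pretame.

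For $X\subseteq\kappa$, let $E_\kappa(X)$ say that every member of $G$ has an extension with a color in $X$. If $D_\zeta$ is the class of conditions forcing a statement $\varphi(\zeta)$, the equivalence of (i) and (ii) gives
$$q\Vdash\varphi(\zeta)\leftrightarrow E_\kappa(X_\zeta).\tag{$*$}$$

*Step 7: the remaining assertions.* By (2), the range of each function from $\kappa$ to the ordinals in $V[G]$ is covered by a ground model set of size $\kappa$. So cofinalities are preserved.

Fix a $\kappa$-ready $p^*\in G$. By $(*)$, each subset of $\kappa$ in $V[G]$ equals $\{\zeta\mid E_\kappa(X_\zeta)\}$ for one of the $\kappa^+$ sequences $\langle X_\zeta\mid\zeta<\kappa\rangle$ in $V$. This gives Power Set and $2^\kappa=\kappa^+$. For singular $\rho$, covering then gives
$$2^\rho=\rho^{\operatorname{cof}\rho}\le\rho^+\cdot2^{\operatorname{cof}\rho}=\rho^+.$$
This proves (3).

For (4), apply (2) at $\lambda$ to the dense class of conditions which force $u$ to equal some name. This gives $q_0\le_\lambda p$ and a set $N$ of names such that $q_0$ forces each element of $u$ to be the value of a member of $N$. Apply (2) again, at a regular cardinal $\ge\lambda+|N|$. We get $q\le_\lambda q_0$ and, for $\tau\in N$, sets $d_\tau$ predense below $q$ whose members decide $\tau\in u$. Take
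$$\sigma=\{(\tau,e)\mid\tau\in N,\ e\in d_\tau,\ e\Vdash\tau\in u\}.$$

For (5), we may assume $\lambda\ge\kappa$. First $\le_\lambda$-extend $p$ to be $\mu$-ready for every $\mu<\kappa$, and fix the resulting colorings. By GCH, $V$ has just $\kappa$ sequences $\langle(\gamma_\zeta,X_\zeta)\mid\zeta<\mu\rangle$ with $\mu<\kappa$, $\gamma_\zeta<\kappa$ and $X_\zeta\subseteq\mu$. For the $\eta$-th such sequence, let $f(\eta)$ be $\gamma_\zeta$ for the least $\zeta$ with $E_\mu(X_\zeta)$, or $0$ if there is none. By (4), a further $\le_\lambda$-extension $q$ provides a name for $f$.

Suppose $r\le q$ forces $\sigma<\kappa$, and let $\mu<\kappa$. By (2), a $\le_\mu$-extension of $r$ confines $\sigma$ to a set $\{\gamma_\zeta\mid\zeta<\mu\}$. Now apply $(*)$ at $\mu$ to the statements $\sigma=\gamma_\zeta$. The resulting condition forces $\sigma=f(\eta)$, where $\eta$ is the index of $\langle(\gamma_\zeta,X_\zeta)\mid\zeta<\mu\rangle$. $\dashv$

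**Examples**

(a) The Easton product adding a Cohen subset to every regular cardinal in some final segment is linked. Take $F_n(x,\kappa,p)=p$. Let $c_\kappa$ number the at most $\kappa$ lower parts, and let $\pi_\kappa$ compute their unions. In (f) take $q=p\restriction\kappa^+\cup e\restriction[\kappa^+,\infty)$.

(b) Every $\sigma$-linked set forcing is linked, once $b$ is coded as $\{(\omega,b')\mid b\le b'\ne1\}$. Each $\le_\kappa$ is equality, and $c_\kappa(b)$ is the index of a linked piece containing $b$.

When $F_n^i(x,\kappa,p)=p$ throughout, as in these two examples, "answers" can simply mean $\le_\kappa$. The forcing relations then need only be uniformly definable, with no bound on their complexity.

(c) Continuity cannot be omitted. Code a condition of $B(g)$, at level $\omega_1$, by the disjoint union of $\delta$, $K$, $\operatorname{dom}h$ and the set of triples $(\alpha,\eta,h_\alpha(\eta))$. Then (d) holds with $F_n(x,\kappa,p)=p$. Let $c_\omega$ be constant, and let $c_\kappa$ be injective for $\kappa\ge\omega_2$. Let $c_{\omega_1}$ record $\delta$, $K$, the set of pairs $(h_\alpha,g_\alpha(\delta))$, and an Engelking-Karłowicz function extending $h$, where $2^{<\omega_1}$ is identified with $\omega_1$. Then (f) holds, with $q=e$ for $\kappa=\omega$ and, using ($\dagger$), with $q=p$ otherwise. So the iteration of Theorem 4 meets every hypothesis except (e) at $\omega_1$.

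(d) We have not verified that the Jensen-style codings listed in Friedman [94] are linked, and we make no claim about their iterations.

**References**

Devlin-Shelah [78]. K. Devlin and S. Shelah, A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$, *Israel J. Math.* 29 (1978).

Engelking-Karłowicz [65]. R. Engelking and M. Karłowicz, Some theorems of set theory and their topological consequences, *Fund. Math.* 57 (1965).

Friedman [94]. S. D. Friedman, Iterated class forcing, *Math. Res. Lett.* 1 (1994). We refer to the text of arXiv:math/9311203.

Friedman [00]. S. D. Friedman, *Fine Structure and Class Forcing*, de Gruyter, 2000.

Friedman-Schrittesser [20]. S. D. Friedman and D. Schrittesser, *Projective Measure Without Projective Baire*, Mem. Amer. Math. Soc., 2020; arXiv:1401.6808.

Rosłanowski [18]. A. Rosłanowski, Explicit example of collapsing $\kappa^+$ in iteration of $\kappa$-proper forcings, arXiv:1808.01636.

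Shelah [98]. S. Shelah, *Proper and Improper Forcing*, Springer, 1998.
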